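\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bz}{\mathbf z}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Long-time correlation functions of the half-infinite\\ XYZ spin chain with a general boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The half-infinite XYZ spin chain with an arbitrary boundary magnetic field is studied at infinite temperature, for an irrational ratio of the crossing parameter to the real period. The long-time average of the boundary spin is determined exactly. It is a linear combination of infinitely many conserved projections localized at the edge, selected by a continued fraction. As an application, a summation formula is proved for the long-time average of $\langle\sigma_1^a(t)\sigma_1^b\rangle$. For a free end, the chain has infinitely many strong zero modes, and the Mazur bound given by Fendley's mode is never saturated.
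\end{abstract}

\section{Introduction}

For an integrable chain with an end, the basic correlation functions are those of the boundary spin. In the vacuum of the massive XXZ chain they were obtained from vertex operators, first for a diagonal boundary \cite{JKKKM} and then, by Baseilhac and Kojima, for a triangular one \cite{BK}. The latter paper lists general boundaries and elliptic models among its open problems. Later work on non-diagonal boundaries includes \cite{NT,BBR}. These results concern equal times. The long-time boundary autocorrelation at zero temperature was studied in \cite{GDT}.

At high temperature the boundary spin behaves in an unexpected way. Fendley \cite{F} found a conserved operator localized at the free end of the XYZ chain, the strong zero mode. Because of it the boundary spin keeps a memory of its initial value forever \cite{KYLF}. Such modes have since been derived from transfer matrices \cite{VYPM}, and extended to transverse boundary fields \cite{GE} and to other chains \cite{EFV,G}. Conserved edge operators for boundary defects of the XXX and XXZ chains were constructed in \cite{P,CB}; in \cite{CB} Fendley's mode appears as the zero-field case of a bound-mode occupation operator. Each such operator gives a lower bound on the memory \cite{M}. To get the exact value one must also prove that nothing else contributes.

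Here we find the exact value for the XYZ chain with an arbitrary boundary field $\vec h\in\mathbf R^3$:
\begin{equation}\label{H}
H=\frac12\sum_{j\ge1}\sum_{a=x,y,z}J_a\sigma_j^a\sigma_{j+1}^a+\frac12\,\vec h\cdot\vec\sigma_1,
\qquad (J_x,J_y,J_z)=\frac{(\cn\eta,\dn\eta,1)}{\sn\eta}.
\end{equation}
The modulus is $0<k<1$, the periods of $\sn^2$ are $\Omega$ and $i\Omega'$, and $0<\eta<\Omega/2$. Every chain with distinct non-zero $|J_a|$ takes this form after spin rotations and a rescaling of time. We assume throughout that
\begin{equation}
\eta/\Omega\ \text{ is irrational.}
\end{equation}
Let $\tau$ be the normalized trace, that is, the infinite-temperature state. Let $\mathcal L^2$ be the completion of the local operators for $\|X\|_2^2=\tau(X^\dagger X)$. The infinite-volume dynamics is a unitary group on $\mathcal L^2$ \cite{BR}. By von Neumann's ergodic theorem the limits
\begin{equation}
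\overline X=\lim_{T\to\infty}\frac1T\int_0^TX(t)\,dt,\qquad
C^{ab}=\lim_{T\to\infty}\frac1T\int_0^T\tau\big(\sigma_1^a(t)\sigma_1^b\big)\,dt=\tau\big(\overline{\sigma_1^a}\;\overline{\sigma_1^b}\big)
\end{equation}
exist.

The answer is written in ellipsoidal coordinates. The cubic
\begin{equation}\label{cubic}
\Pi(\lambda)=\lambda(\lambda-k^2)(\lambda-1)\Big(1-\frac{h_x^2}{\lambda-1}-\frac{h_y^2}{\lambda-k^2}-\frac{h_z^2}{\lambda}\Big)
\end{equation}
has roots $\lambda_1\ge1\ge\lambda_2\ge k^2\ge\lambda_3\ge0$. Write
\[
\lambda_1=\sn^{-2}\alpha,\quad 0<\alpha\le\tfrac\Omega2,\qquad
\lambda_3=\sn^{-2}(\beta+\tfrac{i\Omega'}2)=k^2\sn^2\beta,\quad |\beta|\le\tfrac\Omega2,\quad \beta h_z\ge0 .
\]
Let $\mathcal X$ consist of those of the two points $\alpha$, $\beta+i\Omega'/2$ whose real part is not $\pm\Omega/2$. Each $\xi\in\mathcal X$ is a smooth function of $\vec h$ with real non-zero gradient $\nabla\xi$, and the two gradients are orthogonal.

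Fix $\xi\in\mathcal X$ and put $\xi_m=\xi+m\eta$. An integer interval $[-d,d']$ with $d,d'\ge1$ is a \emph{record interval} if $\sn^2(\re\xi_m)$ is strictly larger at both of its ends than at every interior site. The record intervals form an infinite increasing sequence $I_n=[-d_n,d_n']$, $n\ge1$. Set
\begin{equation}
N_n=d_n+d_n',\qquad v_n=d_nd_n',\qquad
\phi_n=\frac{d_n'\sn^{-2}\xi_{-d_n}+d_n\sn^{-2}\xi_{d_n'}}{N_n},
\end{equation}
with $v_0=0$ and $\phi_0=\sn^{-2}\xi$. The dependence on $\xi$ is shown only when needed.

\begin{theorem}
For each $\xi\in\mathcal X$ and $n\ge1$ there is a conserved projection $Q_n^\xi$ with $\tau(Q_n^\xi)=d_n/N_n$. It is the limit in $\mathcal L^2$, at an exponential rate, of explicit matrix product operators on the first $\ell$ sites. The operators $\Xi_n^\xi=N_nQ_n^\xi-d_n$, with $\Xi^\xi_0=0$, satisfy
\begin{gather}
\tau\big(\Xi_n^\xi\,\Xi_{n'}^{\xi'}\big)=\delta_{\xi\xi'}\,v_{\min(n,n')},\label{gram}\\
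\overline{\sigma_1^a}=\sum_{\xi\in\mathcal X}\frac{\partial\xi}{\partial h_a}\sum_{n\ge1}\frac{\phi_n-\phi_{n-1}}{v_n-v_{n-1}}\,\big(\Xi_n^\xi-\Xi_{n-1}^\xi\big).\label{main}
\end{gather}
Consequently
\begin{equation}\label{C}
C^{ab}=\sum_{\xi\in\mathcal X}\frac{\partial\xi}{\partial h_a}\frac{\partial\xi}{\partial h_b}\sum_{n\ge1}\frac{(\phi_n-\phi_{n-1})^2}{v_n-v_{n-1}} .
\end{equation}
\end{theorem}

Formula (\ref{main}) determines the long-time average of $\tau(O\,\sigma_1^a(t))$ for every local operator $O$. For a free end, let $1=m_1<m_2<\cdots$ be the integers at which $\sn^2m\eta$ exceeds all its previous values, and let $m_0=0$. Then (\ref{C}) becomes
\begin{equation}\label{free}
C^{zz}=k^2\sum_{n\ge1}\frac{(\sn^2m_n\eta-\sn^2m_{n-1}\eta)^2}{m_n^2-m_{n-1}^2}.
\end{equation}
The first term equals $(1-J_x^2/J_z^2)(1-J_y^2/J_z^2)$, the bound given by Fendley's mode. Every further term is positive and comes from a further strong zero mode.

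Several ingredients are known. Fused auxiliary spaces produce quasi-local bulk charges \cite{IMP}. The Takahashi--Suzuki numbers \cite{TS} govern both unitarity \cite{KR} and the $T$-system \cite{KSS}. Singular points of the $K$-matrix signal boundary bound states \cite{GZ}. Our main step is the upper bound. We differentiate the reflection equation with respect to $\vec h$, and use unitarity at complex rapidities to continue the resulting correlation functions to the edges of their strips. There they obey a linear system, whose only sources are the $Q_n^\xi$. The Bethe ansatz and the string hypothesis are not used.

The paper is arranged as follows. Section 2 sets up the fused modules and the vertex operators at infinite temperature. Section 3 constructs the edge projections. Section 4 derives and solves the functional relations, and proves the Theorem. Section 5 contains concluding remarks. Appendices A, B and C contain the proof of unitarity, an estimate for the $K$-matrix, and two facts about record intervals.

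\section{The half-infinite XYZ spin chain with a general boundary}

\subsection{Physical picture}

Let $\Gamma=\Omega\mathbf Z+i\Omega'\mathbf Z$, and let $\equiv$ denote congruence modulo $\Gamma$. Let $\theta_0,\dots,\theta_3$ be the Weierstrass sigma functions of $\Gamma$, so that $(\theta_1,\theta_2,\theta_3)/\theta_0=(\cn,\dn,1)/\sn$. Put $V=\mathbf C^2$ and $\sigma^{0,1,2,3}=1,\sigma^x,\sigma^y,\sigma^z$. Baxter's $R$-matrix and the general $K$-matrix \cite{Bax,IK} are
\begin{equation}
R(u)=\frac12\sum_{a=0}^3\frac{\theta_a(u+\eta/2)}{\theta_a(\eta/2)}\,\sigma^a\otimes\sigma^a,\qquad
K(u)=\theta_1\theta_2\theta_3(u)\Big(1+\sum_{a=1}^3h_a\frac{\theta_0(u)}{\theta_a(u)}\sigma^a\Big).
\end{equation}
They satisfy the Yang--Baxter and reflection equations. Let $\check R=R(0)R$, where $R(0)$ is the flip. Then $\check R'(0)=\frac12\sum J_a\sigma^a\otimes\sigma^a+\text{const}$ and $K'(0)=\vec h\cdot\vec\sigma$. Moreover $R(u)^\dagger=R(\bar u)$, $K(u)^\dagger=K(\bar u)$, and
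\begin{equation}\label{rho}
\check R(u)\check R(-u)=\frac{\theta_0(\eta+u)\theta_0(\eta-u)}{\theta_0(\eta)^2},\qquad
K(u)K(-u)=\det K(u)=\rho(u):=\theta_0(u)^6\,\Pi(\sn^{-2}u).
\end{equation}
The zeros of $\rho$ are $\pm\alpha$, $\pm(\beta+i\Omega'/2)$, and a pair $\pm\gamma$ with $\re\gamma=\Omega/2$. Up to scalars, a shift of $u$ by $\Omega$ (respectively $i\Omega'$) conjugates $K$, and one leg of $R$, by $\sigma^x$ (respectively $\sigma^z$). Rapidities therefore matter only modulo $\Gamma$.

For a list $\bz=(z_1,\dots,z_p)$, let $V(\bz)$ be $V^{\otimes p}$ with the Lax operator
\[
L(w)=R_{p*}(z_p+w)\cdots R_{1*}(z_1+w),
\]
where $*$ is one site of the chain. A \emph{module} $U$ is a subquotient of some $V(\bz)$. Its Lax operator $L_U$ is considered up to a scalar factor. Placing $U$ between the wall and the first site gives the boundary Hamiltonian
\begin{equation}
\cH_U=\tfrac12L_U(0)\,\vec h\cdot\vec\sigma_*\,L_U(0)^{-1}+L_U'(0)L_U(0)^{-1},
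\end{equation}
defined up to an additive scalar.

The operator $\check R_{j,j+1}(z_{j+1}-z_j)$ exchanges $z_j$ and $z_{j+1}$ and intertwines the Lax operators. The operator $K_1(z_1)$ changes the sign of $z_1$. It intertwines the boundary Hamiltonians, as one sees by differentiating the reflection equation at zero site rapidity. These operators obey the braid relations of type $B$. Hence each signed permutation $\mathsf w$ defines, through any reduced word, a map $X_{\mathsf w}(\bz):V(\bz)\to V(\mathsf w\bz)$, and
\begin{equation}\label{adj}
X_{\mathsf w}(\bz)^\dagger=X_{\mathsf w^{-1}}(-\overline{\mathsf w\bz}).
\end{equation}
We use the reversal $\mathsf p\bz=(z_p,\dots,z_1)$ and the reflection $\mathsf r\bz=-\mathsf p\bz$. For every unsigned permutation $\mathsf w$ one has $X_{\mathsf r}X_{\mathsf w}=X_{\mathsf{pwp}}X_{\mathsf r}$.

\subsection{Fused modules}

The \emph{string} with centre $u$ and \emph{ends} $u\pm N\eta/2$ is the list $z_j=u+(j-N/2)\eta$, $0<j<N$. We quote three standard facts about fusion, valid for $\eta$ of infinite order \cite{KRS,S,DJMO,T}.
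\begin{itemize}
\item[(F1)] For a string, the image of $X_{\mathsf p}$ is the space of symmetric tensors; this also holds for $\Omega'=\infty$. The module $V_N(u)=V(\bz)/\ker X_{\mathsf p}$ thus has dimension $N$. Its normalized Lax operator is holomorphic, and invertible unless $u+w\equiv\pm N\eta/2$.
\item[(F2)] The singlet in $V(z,z+\eta)$ is a submodule with scalar Lax operator, and
\[
0\to V_{N-1}(u-\tfrac\eta2)\otimes\text{singlet}\to V_N(u)\otimes V_2(u+\tfrac{N\eta}2)\to V_{N+1}(u+\tfrac\eta2)\to0
\]
is exact.
\item[(F3)] The normalized exchange operator on $V_N(u_1)\otimes V_N(u_2)$ is holomorphic and invertible unless $u_2-u_1\equiv\pm j\eta$ with $0<j<N$. It equals $1$ at $u_1=u_2$.
\end{itemize}

If $U$ is a tensor product of modules $V_N(u)$, then $X_{\mathsf r}$ descends to the fused $K$-matrix $K_U:U\to U^-$ \cite{MN}. Here $U^-$ has the opposite rapidities in the opposite order. We write $K_N(u)$ when $U=V_N(u)$. The matrix $K_U$ is polynomial in $\vec h$, and
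\begin{equation}\label{KK}
K_{U_1\otimes U_2}=K_{U_2}\,\check R\,K_{U_1},\qquad K_{U^-}K_U=c\,\varrho_U,\qquad \varrho_U=\prod_j\rho(z_j).
\end{equation}
Here and below, $\check R$ also denotes an exchange of modules, and $c$ is a scalar independent of $\vec h$.

On the singlet, $X_{\mathsf r}$ acts by a scalar that is quadratic in $\vec h$. This scalar vanishes when $\rho(z+\eta)=0$, because the range of $K_1(z+\eta)$ then contains no singlet. So it equals $c\rho(z+\eta)$. Taking determinants in (F2) gives $\det K_{N+1}\det K_{N-1}=c\,\rho(z_N)(\det K_N)^2$, where the three strings share their lower end. Hence
\begin{equation}\label{det}
\det K_N(u)=c\prod_{0<j<N}\rho(z_j)^{N-j}.
\end{equation}

Approach $\eta/\Omega$ by successive mediants, starting from $0/1$ and $1/1$. The denominators $N\ge2$ of the fractions $l/N$ so obtained are the \emph{Takahashi numbers}. Put $\delta_N=N\eta-l\Omega$. Label the two parent fractions by their denominators $M$ and $N-M$, in such a way that $|\delta_M|<|\delta_{N-M}|$. The next Takahashi number is $N+M$. Put $w_N=|\delta_M|$ and $c_N=(1-l)\Omega/2$. The following are elementary properties of continued fractions.
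\begin{itemize}
\item[(T1)] $w_N=\min_{0<j<N}\dist(j\eta,\Omega\mathbf Z)$ and $w_N\le\Omega/N\le|\delta_N|+2w_N\le\Omega$. Also $|\delta_N|<w_M$ if $M\ge2$.
\item[(T2)] The arc from $0$ to $\delta_N$ in $\mathbf R/\Omega\mathbf Z$ contains no point $j\eta$ with $0<j<N$. The nearest such point on either side is at distance $w_N$. Conversely, if $N\ge2$ and one of the two arcs from $0$ to $N\eta$ is empty in this sense, then $N$ is a Takahashi number and the arc is this one.
\end{itemize}
Let $\cS_N$ be the strip $|\re u-c_N|<w_N/2$, taken modulo $\Omega$. Call $\re u=\Omega/2$, modulo $\Omega$, the \emph{critical line}. For $\re u=c_N+x$, the ends of the string are at signed distances $x\pm\delta_N/2$ from this line. So (T2) gives:
\begin{itemize}
\item[(T3)] Both ends of a string are strictly closer to the critical line than all its points $z_j$ if and only if $N$ is a Takahashi number and $u\in\cS_N$. For $|x|\le w_N/2$, the $z_j$ stay at distance at least $|\delta_N|/2+w_N-|x|$ from the line.
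\end{itemize}

\begin{lemma}\label{unit}
Let $N$ be a Takahashi number, $\re u=c_N$, and $x$ real with $|x|<w_N/2$. The modules $V_N(u)$ and $V_N(u+x)\otimes V_N(u-x)$ carry inner products, independent of $u$ and $\vec h$, with the following properties. The operator $L_U(w)$ is a multiple of a unitary for imaginary $w$. So are the exchange operators between such modules. Finally $K_U^\dagger K_U=c\,\varrho_U$.
\end{lemma}

The proof is in Appendix A. We call these modules, and their tensor products, \emph{unitary}. For them $\cH_U$ is Hermitian up to a scalar.

\subsection{Vertex operator approach}

Let $L_j$ be $L_U(0)$ acting on $U$ and site $j$, and put $\mathbb L_\ell=L_1\cdots L_\ell$. For $X$ supported on the first $\ell$ sites, define
\begin{equation}
\Phi_U(X)=\mathbb L_\ell X\mathbb L_\ell^{-1},\qquad \cE_U(X)=(\mathrm{id}\otimes\tau)\Phi_U(X)\in\End U .
\end{equation}
These do not depend on $\ell$. The map $\Phi_U$ is conjugation by the half-infinite row of $R$-matrices that serves as the vertex operator in \cite{JKKKM,BK}. We have $\Phi_{U_1\otimes U_2}=(\mathrm{id}\otimes\Phi_{U_2})\Phi_{U_1}$, and exchange operators intertwine these maps. Also $\tau_U\cE_U=\tau$, where $\tau_U$ is the normalized trace on $U$.

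The derivative of the Yang--Baxter equation reads $[L_1L_2,\check R'_{12}(0)]=L_1'L_2-L_1L_2'$. Summing over bonds gives
\begin{equation}\label{int}
\Phi_U([H,X])=[H_U,\Phi_U(X)],
\end{equation}
where $H_U$ is (\ref{H}) with $\cH_U$ in place of the boundary term. For unitary $U$, the map $\Phi_U$ is a trace-preserving $*$-homomorphism. It extends to an isometry of $\mathcal L^2$ into $\End U\otimes\mathcal L^2$. Since local operators form a core, this isometry intertwines the two dynamics. In particular $\|\cE_U(A)\|_2\le\|A\|_2$.

\begin{lemma}\label{hol}
For $A\in\mathcal L^2$, the matrices $\cE_{V_N(u_1)}(A)$ and $\cE_{V_N(u_1)\otimes V_N(u_2)}(A)$ are defined and holomorphic for $u_1,u_2\in\cS_N$.
\end{lemma}
\begin{proof}
For local $A$ they are holomorphic by (F1) and (T1). Let $u^*$ be the mirror image of $u$ in the centre line of $\cS_N$. Both matrices are partial traces of $\cE_U(A)$ for the product with centres $(u_1,u_2,u_1^*,u_2^*)$. By (F3) this product is isomorphic to the unitary module with centres $(u_1,u_1^*,u_2,u_2^*)$. So both are bounded by $C\|A\|_2$, locally uniformly in $u_1,u_2$, and the claim follows by density.
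\end{proof}

\begin{lemma}\label{onto}
Let $U=V_N(u)\otimes V_N(u^*)$ with $u\in\cS_N$, and let $Y\in\End U$. Then $\widehat Y_\ell=\tau_U(\mathbb L_\ell^{-1}Y\mathbb L_\ell)$ converges exponentially fast in $\mathcal L^2$, and its limit satisfies $\Phi_U(\widehat Y)=Y\otimes1$.
\end{lemma}
\begin{proof}
We first show that the image $\mathcal M$ of the local operators under $\cE_U$ is all of $\End U$. The argument is modelled on the one for real modules in \cite{KKKO}.

Let $X$ be supported on $\ell_0$ sites, and let $Z\in\End V$. The matrix $\tau_*\big(L_U(w)(\cE_U(X)\otimes Z)L_U(w)^{-1}\big)$ is $\cE_U(Z\otimes X)$ computed with rapidity $w$ at the first site. Move this rapidity to site $\ell$ by $\check R_{\ell-1,\ell}(w)\cdots\check R_{12}(w)$. Since $\check R(w)=1+O(w)$, the conjugate of $Z\otimes X$ acts trivially on site $\ell$, up to $O(w^{\ell-\ell_0-1})$. As $\ell$ is arbitrary, all Taylor coefficients of the matrix lie in $\mathcal M$.

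Hence $\mathcal M$ is stable under this operation for generic $w$. By iteration and passage to subquotients, it remains stable when the site is replaced by a copy of $U$ with rapidities shifted by a small $\epsilon$. By (F3), the normalized Lax operator tends to the flip of $U\otimes U$ as $\epsilon\to0$. In this limit the operation sends $1\in\mathcal M$ to an arbitrary $Z\in\End U$.

So for some $\ell_1$ the adjoint map $Y\mapsto\widehat Y_{\ell_1}$ is injective. The part of $\mathbb L_{\ell_1}^{-1}Y\mathbb L_{\ell_1}$ that is traceless on $U$ then has norm at most $\vartheta\|Y\|_2$, with $\vartheta<1$. Iterating over blocks of $\ell_1$ sites shows that
\[
\|\mathbb L_\ell^{-1}Y\mathbb L_\ell-\widehat Y_\ell\|_2=\|Y\otimes1-\Phi_U(\widehat Y_\ell)\|_2
\]
decays exponentially.
\end{proof}

\section{Conserved edge operators}

From now on we fix $\vec e\in\mathbf R^3$ and write
\begin{equation}
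\partial=\vec e\cdot\nabla_{\vec h},\qquad \sigma^e=\vec e\cdot\vec\sigma_1,\qquad G_U=K_U^{-1}\partial K_U .
\end{equation}

\subsection{Reflection invariance}

Call $A\in\mathcal L^2$ \emph{reflection invariant} if
\begin{equation}\label{RI}
K_U\Phi_U(A)K_U^{-1}=\Phi_{U^-}(A)
\end{equation}
for $U=V_N(u)$, for every Takahashi number $N$ and almost every $u$ on the centre line of $\cS_N$. Such operators form a closed subspace. Applying $\cE_{U_2}$ to (\ref{RI}) gives
\begin{equation}\label{cov}
K_{U_1}\,\cE_{U_1\otimes U_2}(A)=\cE_{U_1^-\otimes U_2}(A)\,K_{U_1}
\end{equation}
for $U_1$ as above and $U_2$ unitary. By Lemma \ref{hol}, (\ref{cov}) extends to $U_i=V_N(u_i)$ with $u_1,u_2\in\cS_N$.

\begin{lemma}\label{sig}
The operator $\overline{\sigma^e}$ is reflection invariant.
\end{lemma}
\begin{proof}
We have $\partial\cH_U=\frac12\Phi_U(\sigma^e)$. Differentiating $K_U\cH_UK_U^{-1}=\cH_{U^-}$ gives
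\[
K_U\Phi_U(\sigma^e)K_U^{-1}-\Phi_{U^-}(\sigma^e)=2\,[H_{U^-},(\partial K_U)K_U^{-1}].
\]
The right side has zero time average. Both $\Phi$ and conjugation by $K_U$ commute with time averaging.
\end{proof}

\subsection{Singular points of the fused $K$-matrix}

Let $N$ be a Takahashi number. By (T1), the scalar $c$ in (\ref{KK}) can vanish in $\cS_N$ only at the points with $u\equiv-u$, which lie on the centre line. On that line $K_N$ is a multiple of a unitary. Dividing $K_N$ locally by a power of the coordinate therefore removes the zero and keeps $K_N$ holomorphic. This does not change $G$.

So the poles of $G_{V_N(u)}$ in $\cS_N$ lie where some $z_j$ is a zero of $\rho$. By (T3), this zero is $\pm\xi$ with $\xi\in\mathcal X$. If $z_j\equiv-\xi$, the string consists of the points $-\xi_m$ with $j-N<m<j$, and (T3) says precisely that $[j-N,j]$ is a record interval. Thus the possible poles are
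\begin{equation}
\pm u_n,\qquad u_n=-\xi-(d_n'-d_n)\eta/2,\qquad N=N_n .
\end{equation}
Every $N_n$ is a Takahashi number, and $u_n\in\cS_{N_n}$. There are two cases.

\emph{Case $u_n\not\equiv-u_n$.} Here $\varrho$ has a simple zero at $u_n$. So $S_n=\ker K_N(u_n)$ has dimension equal to the order of the zero of (\ref{det}), namely $d_n$. By (\ref{KK}), $G$ has at most a simple pole, with residue
\[
Z=K_N(-u_n)\,\partial K_N(u_n)\big/\big(c\,\varrho'(u_n)\big).
\]
The range of $Z$ lies in $S_n$. Differentiating (\ref{KK}) shows that $Z$ acts on $S_n$ as the scalar $\partial\varrho/\varrho'=\partial\xi$.

\emph{Case $u_n\equiv-u_n$.} Let $\upsilon=u-u_n$, and let $s$ be the increment of $\xi$ when $\vec h$ is varied. For imaginary $\upsilon$, the scalar $K_N^\dagger K_N$ is $s^2+|\upsilon|^2$ times a positive function. Hence $K_N=\upsilon K'+sK''+\cdots$, and $Z_0=K'^{-1}K''$ is Hermitian and unitary. For small $s\ne0$, the kernels at $\upsilon=-s$ and $\upsilon=s$ have dimensions $d_n$ and $d_n'$ by the first case. They therefore converge to the eigenspaces of $Z_0$ with eigenvalues $+1$ and $-1$. Let $S_n$ be the first eigenspace. The pole of $G$ is again at most simple, with residue $Z=\partial\xi\,Z_0$.

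\subsection{Edge projections}

Let $U_n=V_N(u_n)\otimes V_N(u_n^*)$, a unitary module, with $N=N_n$. Let $P_n$ be the orthogonal projection of $U_n$ onto $S_n\otimes V_N$. Define
\begin{equation}
Q_n=\widehat{P_n}=\lim_{\ell\to\infty}\tau_{U_n}\big(\mathbb L_\ell^{-1}P_n\mathbb L_\ell\big).
\end{equation}

\begin{lemma}\label{Q}
$Q_n$ is a conserved, reflection invariant projection of trace $d_n/N_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{onto}, $\Phi_{U_n}(Q_n)=P_n\otimes1$. So $Q_n$ is a projection with the stated trace.

The operator $K_N(u_n)$, acting on the first factor, intertwines the boundary Hamiltonians. So $\cH_{U_n}$ preserves $S_n\otimes V_N\otimes V$; in the second case this follows by taking a limit. As $\cH_{U_n}$ is Hermitian up to a scalar, it commutes with $P_n$. By (\ref{int}), $Q_n$ is conserved.

Let $U$ be as in (\ref{RI}). We have $\Phi_{U_n\otimes U}(Q_n)=P_n\otimes1\otimes1$. Apply the injective map $\mathrm{id}\otimes\Phi_{U_n}$ to (\ref{RI}). The identity becomes the statement that $P_n$ commutes with
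\[
\check R\,K_U\,\check R:\ U_n\otimes U\to U_n\otimes U^- .
\]
By the braid relations this operator commutes with $K_N(u_n)$, so it preserves the range of $P_n$. Being a multiple of a unitary, it commutes with $P_n$.
\end{proof}

\section{Correlation functions}

\subsection{Definitions}

Let $A$ be reflection invariant with $\tau(A)=0$. Put $p_n=\tau(A\,\Xi_n)$, and define
\begin{equation}
g_U=\tau_U\big(\cE_U(A)\,G_U\big),\qquad g_N(u)=g_{V_N(u)},\qquad g_1=0 .
\end{equation}
Since $\tau(A)=0$, scalar factors in $K_U$ do not affect $g_U$. The function $g_N$ is meromorphic in $\cS_N$ and $\Gamma$-periodic. It is odd, by (\ref{KK}) and (\ref{cov}). The map $\cE_{V_2(0)}$ is the partial trace onto the first site, and $G_{V_2(u)}=u\,\vec e\cdot\vec\sigma+O(u^2)$. Hence
\begin{equation}\label{g2}
g_2'(0)=\tau(A\sigma^e).
\end{equation}

By (\ref{KK}),
\[
G_{U_1\otimes U_2}=G_{U_1}+(\check RK_{U_1})^{-1}G_{U_2}(\check RK_{U_1}).
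\]
By (\ref{cov}), conjugation by $\check RK_{U_1}$ takes $\cE_{U_1\otimes U_2}(A)$ to $\cE_{U_2\otimes U_1^-}(A)$. Therefore
\begin{equation}\label{add}
g_{V_N(u_1)\otimes V_{N'}(u_2)}=g_N(u_1)+g_{N'}(u_2).
\end{equation}
This holds on the centre lines, and in all of $\cS_N\times\cS_N$ when $N'=N$.

The residues are
\begin{equation}\label{res}
\Res_{u_n}g_{N_n}=\Res_{-u_n}g_{N_n}=\epsilon_n\,\partial\xi\,\frac{p_n}{N_n},\qquad
\epsilon_n=\begin{cases}1&(u_n\not\equiv-u_n),\\2&(u_n\equiv-u_n).\end{cases}
\end{equation}
Indeed, in the first case (\ref{cov}) shows that $\cE_{V_N(u_n)}(A)$ preserves $S_n$, and that $\cE_{U_n}(A)$ preserves $S_n\otimes V_N$. The residue is then
\[
\partial\xi\,N^{-1}\tr_{S_n}\cE_{V_N(u_n)}(A)=\partial\xi\,\tau_{U_n}\big(\cE_{U_n}(A)P_n\big)=\partial\xi\,\tau(AQ_n).
\]
In the second case use $Z_0\otimes1=2P_n-1$.

\subsection{Functional relations}

Fix $\kappa\in(2\pi/\Omega')\mathbf Z_{>0}$. For $|x|<w_N/2$ put
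\begin{equation}
\hat g_N(x)=\int_0^{\Omega'}g_N(c_N+x+iy)\sin\kappa y\,dy .
\end{equation}
The sine vanishes at the heights of the poles, so the integral converges. It is even in $x$.

We need the following estimate, proved in Appendix B. If $U$ is unitary and all its $z_j$ have imaginary part $y$, then
\begin{equation}\label{bound}
|\sin\kappa y|\;\|G_U\|\le C_\kappa\sum_j\frac1{\dist(z_j,\pm\gamma+\Gamma)},
\end{equation}
with $C_\kappa$ independent of $U$. On the centre line of $\cS_N$, the $z_j$ are at distance at least $\Omega/2N$ from the critical line, by (T1) and (T3). Integrating (\ref{bound}) over $y$ gives
\begin{equation}\label{growth}
\hat g_N(0)=O(N\log N).
\end{equation}

\begin{lemma}\label{rel}
For every Takahashi number $N$, with parent $M$ as above,
\begin{equation}\label{T}
2N^2\lim_{x\uparrow w_N/2}\hat g_N(x)=(N^2-M^2)\big(\hat g_{N+M}(0)+\hat g_{N-M}(0)\big)+2M^2\,\hat g_M(\delta_N/2).
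\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be local and traceless. For any tensor product $U$ of modules $V_N(u)$, put $\Theta_X(U)=\tr_U(\cE_U(X)G_U)$. This is meromorphic in the centres.

It is symmetric in the factors, since exchange operators intertwine both $L$ and $K$. It is additive on the sequence (F2), also in the presence of further factors. The reason is that both $\cE_U(X)$ and $G_U$ preserve the submodule. There the singlet only adds a scalar to $G$, and this scalar drops out because $X$ is traceless.

So $\Theta_X$ is a linear functional on the commutative ring generated by symbols $V_N(u)$, with $V_0=0$, $V_1=1$ and the three-term relation (F2). In this ring the $V_N$ are continuants, and they satisfy the Pl\"ucker identity
\begin{equation}\label{pl}
V_N(u+\tfrac{M\eta}2)V_N(u-\tfrac{M\eta}2)=V_{N+M}(u)V_{N-M}(u)+V_M(u+\tfrac{N\eta}2)V_M(u-\tfrac{N\eta}2).
\end{equation}

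Take $u=c_{N+M}+iy$. Modulo $\Omega$, the left side is the limit as $x\uparrow w_N/2$ of the unitary modules
\[
U(x)=V_N(c_N+iy+x)\otimes V_N(c_N+iy-x).
\]
The first product on the right has both centres on their centre lines. The second has centres $c_M+iy\pm\delta_N/2$, which lie in $\cS_M$ by (T1). So both products on the right are unitary.

Multiply by $\sin\kappa y$ and integrate over $y$. By (\ref{bound}) and (T3), $|\sin\kappa y|\,\|G\|$ is bounded for all these modules, uniformly in $x$ and $y$. This has two consequences. First, for local $X$ we may pass to the limit in $x$ by dominated convergence, and apply (\ref{pl}). Second, replacing $X$ by $A$ changes each integral by $O(\|A-X\|_2)$, uniformly in $x$. Let $X\to A$ and use (\ref{add}). This gives (\ref{T}).
\end{proof}

\subsection{Solution of the functional relations}

For any $\Gamma$-periodic function $f$, define
\begin{equation}\label{der}
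f_N(u)=\frac2N\sum_{0<j<N}j(N-j)\,f\big(u+(j-N/2)\eta\big).
\end{equation}
Then $V_N(u)\mapsto Nf_N(u)$ is a derivation of the ring above at the point $V_N=N$. By (\ref{pl}) it follows that, for an even continuous $\Omega$-periodic function $f$ on $\mathbf R$, the functions $x\mapsto f_N(c_N+x)$ satisfy (\ref{T}). We now choose $f$ so as to reproduce the poles (\ref{res}).

Let $\nu_n$ be the probability measure of mean zero on the two ends of $I_n$, and let $\nu_0$ be the unit mass at $0$. Thus $\nu_n$ is the exit law from $I_n$ of a simple random walk started at $0$. The signed measure
\begin{equation}
\mu_n=\frac{\nu_n-\nu_{n-1}}{v_n-v_{n-1}}
\end{equation}
has mass $0$, first moment $0$ and second moment $1$. Let
\[
\zeta(u)=\frac\pi{\Omega'}\sum_{j\in\mathbf Z}\coth\frac{\pi(u-j\Omega)}{\Omega'},
\]
summed symmetrically. This function is odd, has simple poles of residue $1$ on $\Gamma$, and satisfies $\zeta'=-\sn^{-2}+\text{const}$. Put
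\begin{equation}\label{f}
f(u)=-\frac12\sum_{\xi\in\mathcal X}\partial\xi\sum_{n\ge1}(p_n-p_{n-1})\int\big[\zeta(u+\xi_m)+\zeta(u-\xi_m)\big]\,d\mu_n(m).
\end{equation}
Each term is odd and elliptic. Since $|p_n|\le N_n\|A\|_2$, the estimate (\ref{sum}) of Appendix C shows that the series defines a meromorphic function off the critical line.

\begin{lemma}\label{sol}
For every Takahashi number $N$, one has $g_N=f_N$ in $\cS_N$.
\end{lemma}
\begin{proof}
\emph{Poles.} Suppose that the term $\zeta(z_j+\xi_m)$, with $m\in\operatorname{supp}\mu_n$, is singular at some $u\in\cS_N$. The string then corresponds to an interval containing $m$ in its interior. By (T3), its ends are closer to the critical line than its interior sites. By Appendix C, it is a record interval $I_{n'}$ with $n'\ge n$. Hence $u\equiv u_{n'}$.

In terms of the site $m$, the weight $j(N-j)$ is $(d'_{n'}-m)(d_{n'}+m)$. This quadratic vanishes at the ends of $I_{n'}$. Its integral against $\mu_n$ is $-1$ for every $n\le n'$. So these terms contribute the residue $\partial\xi\,p_{n'}/N$ to $f_N$ at $u_{n'}$. The terms $\zeta(z_j-\xi_m)$ contribute the same residue at $-u_{n'}$. This agrees with (\ref{res}) in both cases. Hence $D_N=g_N-f_N$ is holomorphic in $\cS_N$. Being odd and periodic, it satisfies $\hat D_N(x)=\hat D_N(0)\cosh\kappa x$.

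\emph{Growth.} The sine transform of $\zeta$ is $-i\pi\sum_je^{-\kappa|x-j\Omega|}$, a Lipschitz periodic function of $x$. Each term of (\ref{f}) therefore has a continuous periodic sine transform. Its mean over a period is zero, since $\mu_n$ has mass zero. By (\ref{sum}), these transforms sum uniformly to an even continuous function $\hat f$ of mean zero.

Hence $\hat f_N$ satisfies (\ref{T}). Moreover $\hat f_N(0)=o(N^2)$, by (\ref{der}) and the equidistribution of $j\eta$. Together with (\ref{growth}), this gives $\hat D_N(0)=o(N^2)$.

\emph{Uniqueness.} For functions proportional to $\cosh\kappa x$, relation (\ref{T}) expresses the value at $N+M$ through earlier values. A solution of this form is thus determined by its value at $N=2$.

One such solution is obtained from (\ref{der}) by taking $q(x)=\cosh\kappa x$ on $|x|\le\Omega/2$, extended periodically. Indeed, by (T3) no $z_j$ crosses the critical line for $|x|\le w_N/2$. So the even function $q_N(c_N+x)$ is a multiple of $\cosh\kappa x$. Therefore
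\[
\hat D_N(0)=\hat D_2(0)\,q_N(c_N),\qquad q_N(c_N)\ge(N^2-1)/3 .
\]
The growth bound forces $\hat D_2(0)=0$. So all $\hat D_N(0)$ vanish, for every $\kappa$. Since $D_N$ is odd, $D_N=0$.
\end{proof}

\subsection{Long-time averages of the boundary spin}

We now prove the Theorem. The statements about $Q_n$ are Lemmas \ref{onto} and \ref{Q}.

Let $B$ be the right side of (\ref{main}), contracted with $\vec e$. The series converges in norm by (\ref{sum}). Differentiate $g_2=f$ at $u=0$ and use (\ref{g2}). This gives
\[
\tau(A\sigma^e)=\sum_\xi\partial\xi\sum_n(p_n-p_{n-1})\int\sn^{-2}\xi_m\,d\mu_n(m)=\tau(AB).
\]
By Lemmas \ref{sig} and \ref{Q} we may take $A=\overline{\sigma^e}-B$. This operator is self-adjoint and conserved, so $\tau(A\sigma^e)=\tau(A\overline{\sigma^e})$. Hence $\tau(A^2)=0$, which is (\ref{main}).

To prove (\ref{gram}), take $A=\Xi_n^{\xi}$. Since $\Phi_{U_n}(Q_n)=P_n\otimes1$, exchanging $V_2(u)$ with $U_n$ gives
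\[
\cE_{V_2(u)}(Q_n)=\tau_{U_n}\big(L_{U_n}(-u)^{-1}P_nL_{U_n}(-u)\big).
\]
So $g_2=f$ is an elliptic function. By (F1), its poles lie among the zeros of $\rho$ and the points $\pm\xi_{-d_n}$, $\pm\xi_{d_n'}$.

Consider a record interval $I_{n'}$ of $\xi'\in\mathcal X$, where either $\xi'\ne\xi$, or $\xi'=\xi$ and $n'\le n$. The only points of its string at which $f$ can have a pole are those with $z_j\equiv\pm\xi'$. For these, $j(N-j)=v_{n'}$. Compare the residue of (\ref{der}) at $u_{n'}$ with (\ref{res}), choosing $\vec e$ with $\partial\xi'\ne0$. If $\xi'\not\equiv-\xi'$, exactly $\epsilon_{n'}$ points contribute. If $\xi'\equiv-\xi'$, one point contributes and $\epsilon_{n'}=2$ for all $n'$. In either case
\[
\tau\big(\Xi_n^\xi\,\Xi_{n'}^{\xi'}\big)\big/v_{n'}^{\xi'}
\]
does not depend on $n'$ in the stated range.

For $\xi'=\xi$, put $n'=n$. Since $Q_n$ is a projection of trace $d_n/N_n$, we have $\tau(\Xi_n^2)=v_n$, and the ratio is $1$. For $\xi'\ne\xi$, the ratio is at most $(v_n^\xi/v_{n'}^{\xi'})^{1/2}$ in modulus, which tends to $0$ as $n'\to\infty$. This proves (\ref{gram}). The increments $\Xi_n-\Xi_{n-1}$ are therefore orthogonal, with squared norms $v_n-v_{n-1}$, and (\ref{C}) follows from (\ref{main}). \qed

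\subsection{Special boundary fields}

Since $\phi_1\ne\phi_0$, the matrix $C^{ab}$ has rank $|\mathcal X|\le2$. Its eigenvectors are the normals to the three confocal quadrics through $\vec h$. It vanishes exactly when $\lambda_1=1$ and $\lambda_3=k^2$, that is, on the two segments
\begin{equation}
h_x=h_y=0,\qquad J_z^2-J_y^2\le h_z^2\le J_z^2-J_x^2 .
\end{equation}
For every other field, (\ref{gram}) shows that the chain has infinitely many linearly independent conserved edge operators. No symmetry of the boundary is needed for this.

For a free end, $\mathcal X=\{i\Omega'/2\}$, $\nabla\xi=(0,0,1/k)$ and $I_n=[-m_n,m_n]$. This gives (\ref{free}), and all other entries of $C^{ab}$ vanish. The operators $\Psi_n=\Xi_n/m_n$ are conserved and satisfy
\begin{equation}
\Psi_n^2=1,\qquad \tau(\Psi_n\Psi_{n'})=\frac{m_n}{m_{n'}}\quad(n\le n').
\end{equation}
The spin flip $\prod_j\sigma_j^x$ reverses $h_z$. It therefore changes the sign of $Z_0$, and so of $\Psi_n$. Thus each $\Psi_n$ is a strong zero mode, localized in the norm $\|\cdot\|_2$. The first is built from the two-dimensional auxiliary space, as Fendley's mode is in \cite{VYPM}. The $n$-th is built from the auxiliary space of dimension $2m_n$.

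\section{Conclusion}

We have computed the long-time average of the boundary spin of the half-infinite XYZ chain at infinite temperature, for every boundary field. The result is governed by an infinite family of edge projections. Their two-point functions are those of the successive exit positions of a random walk of the boundary parameter, and the exit intervals depend on the arithmetic of $\eta/\Omega$.

Several questions are left open. The limits are Ces\`aro limits, and we have not shown that $\tau(\sigma_1^a(t)\sigma_1^b)$ itself converges. We have proved that the $Q_n^\xi$ exhaust the conserved part of the boundary spin, but not that they generate all conserved operators. Rational values of $\eta/\Omega$ are not covered; there the sequence of record intervals ends, and the growth condition (\ref{growth}) must be replaced by a closing relation. At finite temperature we expect (\ref{T}) to hold with the dimension factors replaced by thermal occupation numbers.

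\appendix
\section{Unitarity}

We prove Lemma \ref{unit}. The lists $\bz$ underlying the two modules satisfy $\mathsf p\bz=-\bar\bz+2c_N$. Put
\[
\mathsf J=\Sigma^{1-l}X_{\mathsf p}(\bz),\qquad \Sigma=\sigma^x\otimes\cdots\otimes\sigma^x .
\]
The operator $\Sigma$ commutes with every $\check R$ and implements the shift by $\Omega$. By (\ref{adj}), $\mathsf J$ is Hermitian.

It intertwines the Lax operators of $V(\bz)$ and $V(-\bar\bz)$. For imaginary $w$, the latter is a multiple of $(L(w)^\dagger)^{-1}$. So $L(w)^\dagger\mathsf JL(w)$ is a multiple of $\mathsf J$. Next let $X$ be $X_{\mathsf r}$, or an exchange of two such lists. Commute $X_{\mathsf p}$ through $X$, and use (\ref{adj}) and (\ref{rho}). This shows that $X^\dagger\mathsf JX$ is a multiple of $\mathsf J$, the factor being $c\varrho_U$ for $X=X_{\mathsf r}$. It remains to show that $\mathsf J$ is definite on the module.

On $V_N(u)$ the form is non-degenerate, by (F1). Its signature therefore stays constant as $\Omega'\to\infty$ with $\Omega$ and $\eta$ fixed. In the limit, $V_N$ is the $N$-dimensional module of $U_q(sl_2)$ with $q=e^{i\pi\eta/\Omega}$, and the weight is measured along the $x$-axis. The form is diagonal in the weight basis. The raising and lowering operators are adjoint up to the sign $(-1)^{1-l}$. So the ratio of consecutive diagonal entries has the sign of
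\[
(-1)^{1-l}\sin\frac{\pi j\eta}\Omega\,\sin\frac{\pi(N-j)\eta}\Omega=\sin\frac{\pi j\eta}\Omega\,\sin\frac{\pi(j\eta-\delta_N)}\Omega,\qquad 0<j<N .
\]
This is positive by (T2).

On $V_N(u+x)\otimes V_N(u-x)$, the form is, up to a real factor, the product of the two forms composed with the normalized exchange operator. By (F3) and (T1), it is continuous and non-degenerate for $|x|<w_N/2$. It is definite at $x=0$, and hence throughout.

\section{An estimate for the $K$-matrix}

We prove (\ref{bound}) by the argument of Bernstein's inequality. Let $\mathsf K(s)$ be $K_U$ at the field $\vec h+s\vec e$, for generic $y$. It is a matrix polynomial, and for real $s$
\[
\mathsf K(s)^\dagger\mathsf K(s)=c\prod_j\rho(z_j;\vec h+s\vec e)=c'\prod_i|s-s_i|^2,\qquad \operatorname{Im}s_i\le0 .
\]
Apply the maximum principle to $\mathsf K(s)/\prod(s-s_i)$ in the upper half-plane, and to $\mathsf K(s)/\prod(s-\bar s_i)$ in the lower one. This gives $\|\mathsf K(s)\|\le\|\mathsf K(0)\|\prod(1+|s|/|s_i|)$. Cauchy's estimate on the circle of radius $(\sum|s_i|^{-1})^{-1}$ then gives $\|G_U\|\le3\sum|s_i|^{-1}$.

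Write the cubic (\ref{cubic}) at the field $\vec h+s\vec e$ as $\Pi+s\Pi_1+s^2\Pi_2$. Here $\Pi_1$ and $\Pi_2$ have degree at most $2$ in $\lambda$. We obtain
\[
\|G_U\|\le C\sum_jb(z_j),\qquad b(z)=\big(|\Pi_1/\Pi|+|\Pi_2/\Pi|^{1/2}\big)\big|_{\lambda=\sn^{-2}z}.
\]
The function $b$ is bounded away from the zeros of $\rho$. Near a zero $z_0$ there are three possibilities.
\begin{itemize}
\item If $z_0$ is not a half-period, it is a simple zero, and $b=O(|z-z_0|^{-1})$.
\item If $z_0$ is a half-period, the corresponding component of $\vec h$ vanishes, and so does $\Pi_1$ at that root. If the root of $\Pi$ is simple, then again $b=O(|z-z_0|^{-1})$.
\item If the root is double, then $z_0\equiv\gamma$ is a half-period, and $b=O(|z-z_0|^{-2})$.
\end{itemize}
The half-periods, and all zeros other than $\pm\gamma$, have imaginary part $0$ or $\Omega'/2$. There $\sin\kappa y$ vanishes. This proves (\ref{bound}).

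\section{Record intervals}

Let $r_m$ be the distance from $\xi_m$ to the critical line. It decreases as $\sn^2(\re\xi_m)$ increases. Put $I_0=\{0\}$, and let $r^{(n)}$ be the larger of the values of $r$ at the ends of $I_{n-1}$. Then $I_n$ is obtained by moving each end with $r=r^{(n)}$ outwards to the first site with $r<r^{(n)}$. So $r\ge r^{(n)}$ in the interior of $I_n$, while $r\le r^{(n)}$ on the support of $\mu_n$.

Suppose that an interval has smaller $r$ at both ends than at all interior sites, and that its interior meets $\operatorname{supp}\mu_n$. Its ends then have $r<r^{(n)}$, so they are not interior to $I_n$. Hence it contains $I_n$, and it is some $I_{n'}$ with $n'\ge n$. This is the fact used in Lemma \ref{sol}.

Next, let $F$ satisfy $|F(m)-F(m')|\le L|r_m-r_{m'}|$ on the ends of the intervals $I_n$, $n\ge n_0$. We claim that
\begin{equation}\label{sum}
\sum_{n>n_0}N_n\Big|\int F\,d\mu_n\Big|\le CL,
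\end{equation}
and that the tails of this series tend to zero uniformly in such $F$. A single term is harmless, so take $n\ge2$.

Suppose that only one end moves, from $m$ to $m'$, and let $m''$ be the other end. Then $\mu_n$ is a second divided difference:
\[
N_n\int F\,d\mu_n=\frac{F(m')-F(m)}{|m'-m|}+\frac{F(m'')-F(m)}{N_{n-1}} .
\]
The first term is at most $L(r_m-r_{m'})$ in modulus. These decrements telescope on each side of $0$. By (T3) and (T1), $|r_m-r_{m''}|\le w_{N_{n-1}}\le\Omega/N_{n-1}$. So the second term is at most $L\Omega/N_{n-1}^2$, which is summable.

Suppose that both ends move. Then $r$ is symmetric about the midpoint of $I_{n-1}$, and both ends move by the same amount $a$. Hence $v_n-v_{n-1}=a(N_{n-1}+a)\ge N_n/2$. The term is at most $2L$ times the decrement of $r$, and this again telescopes.

\end{document}
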